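\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hm}{\mathcal H}
\newcommand{\He}{\mathsf H}
\newcommand{\Br}{\mathsf B}
\newcommand{\Sm}{\mathsf S}
\newcommand{\eps}{\varepsilon}

\title{Hausdorff measure of exceptional rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hausdorff measure of the set of rotation numbers for which analytic circle diffeomorphisms need not be analytically linearizable. Under monotonicity assumptions on the gauge function, it is zero or infinite according to an integral test involving an Abel function of the exponential. We also prove a zero--infinity law for the non-Brjuno numbers and for the rotation numbers of quadratic Siegel disks with smooth boundary.
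\end{abstract}

\maketitle

\section{Main results and outline}

\subsection{Introduction and main results}

An irrational number $\alpha$ with convergents $p_n/q_n$ is a \emph{Brjuno number} if $\sum_n q_n^{-1}\log q_{n+1}<\infty$. It is a \emph{Herman number} if every orientation preserving analytic circle diffeomorphism with rotation number $\alpha$ is analytically conjugate to a rotation. We write $\Br$ and $\He$ for these two sets. Herman \cite{He79} proved that $\He$ has full Lebesgue measure. Yoccoz \cite{Yo02} described it arithmetically and showed that it lies strictly between the Diophantine numbers and $\Br$.

By theorems of Siegel, Brjuno and Yoccoz \cite{Si,Br,Yo95}, the polynomial $P_\alpha(z):=e^{2\pi i\alpha}z+z^2$ is linearizable at $0$ if and only if $\alpha\in\Br$. The Fatou component containing $0$ is then the \emph{Siegel disk} $\Delta_\alpha$. Let $\Sm$ be the set of $\alpha\in\Br$ for which $\partial\Delta_\alpha$ is a $C^\infty$ Jordan curve. This set is dense in $\R$ by the work of Avila, Buff and Ch\'eritat \cite{ABC}.

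By a \emph{gauge function} we mean a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and nowhere else. The associated \emph{Hausdorff measure} of $X\subset\R$ is
\[
\Hm^h(X):=\lim_{t\to0}\inf\Big\{\sum_i h(\operatorname{diam}U_i)\ \Big|\ X\subset\bigcup_iU_i,\ \operatorname{diam}U_i<t\Big\}.
\]
Formulas for $h$ are meant to hold near $0$ only.

The sets $\R\setminus\Br$ and $\R\setminus\He$ have Hausdorff dimension zero, so finer gauge functions than powers are needed to measure them. For $h(t)=(\log\frac1t)^{-s}$, Sadullaev and Rakhimov \cite{SR} proved that $\Hm^h(\R\setminus\Br)=0$ if $s>2$, and Bazarbaev and Rakhimov \cite{BR} showed that this measure is infinite if $s\le2$. Much less is known about $\He$. Yoccoz \cite{Yo94} observed that $\log q_{n+1}=O((\log q_n)^c)$ implies $\alpha\in\He$, see also \cite{EFK}. This gives $\Hm^h(\R\setminus\He)=0$ for $h(t)=\exp(-(\log\frac1t)^{s})$, $s>0$, which is very far from the lower bound inherited from $\R\setminus\Br$.

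We are thus led to ask for which $h$ the set $\R\setminus\He$ is null. The answer involves the \emph{generalized logarithm} $A:[0,\infty)\to[0,\infty)$ of \cite{CO}, which is defined by $A(x)=x$ on $[0,1]$ and by Abel's equation
\begin{equation}\label{abel}
A(e^x)=A(x)+1\qquad(x\ge0).
\end{equation}
It is an increasing homeomorphism. Given a gauge function $h$, define $\delta_h$ by
\begin{equation}\label{delta}
A\big(1/h(t)\big)=u-1+\delta_h(u),\qquad\text{where } u=A(1/t),
\end{equation}
and put $\delta_h^+:=\max\{\delta_h,0\}$. Thus $\delta_h=0$ for $h(t)=1/\log\frac1t$, and $\delta_h=1$ for $h(t)=t$.

\begin{theorem}\label{main1}
Let $h$ be a gauge function such that $\delta_h(u)$ is monotone for large $u$ and $h(t)(\log\frac1t)^3$ is monotone for small $t$.
\begin{enumerate}
\item If $\int_1^\infty\delta_h^+(u)\,du<\infty$, then $\Hm^h(\R\setminus\He)=\infty$. More precisely, $\Hm^h$ is not $\sigma$-finite on $J\cap(\Br\setminus\He)$ for any interval $J$.
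\item If $\int_1^\infty\delta_h^+(u)\,du=\infty$, then $\Hm^h(\R\setminus\He)=0$.
\end{enumerate}
\end{theorem}

Versions without monotonicity assumptions are given in Theorems \ref{lowH} and \ref{upH}. For example, $\R\setminus\He$ has infinite measure for $(\log\frac1t)^{-s}$ and for $\exp(-(\log\log\frac1t)^s)$, however large $s$ is. It has zero measure when $1/h(t)$ is a fractional iterate of the logarithm, of any order less than one, evaluated at $1/t$.

The sets $\R\setminus\Br$ and $\Sm$ are much smaller, and they obey a common law.

\begin{theorem}\label{main2}
Let $h$ be a gauge function such that $h(t)/t$ is nonincreasing, and let $X=\R\setminus\Br$ or $X=\Sm$.
\begin{enumerate}
\item If $\sum_{q\ge1}q\,h(e^{-q})=\infty$, then $\Hm^h(X\cap J)=\infty$ for every interval $J$.
\item If $\sum_{q\ge1}q\,h(e^{-q})<\infty$, then $\Hm^h(X)=0$.
\end{enumerate}
\end{theorem}

For $X=\R\setminus\Br$, part (a) follows from Jarn\'ik's theorem, as in \cite{BR}. Part (b) does not, because the terms of a divergent Brjuno series may tend to zero. For $h(t)=(\log\frac1t)^{-2}(\log\log\frac1t)^{-\sigma}$, we get measure zero exactly when $\sigma>1$. The best previous result in this scale, due to Akramov and Ashirov \cite{AA}, is that $\R\setminus\Br$ has zero capacity for the kernel $1/h$ when $\sigma>2$.

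We also show that the test of Theorem \ref{main1} governs the capacity of $\R\setminus\He$ and the size of the set of $\alpha$ for which $\partial\Delta_\alpha$ avoids the critical point. Finally, we find the optimal growth condition of its kind on $q_n$ which implies $\alpha\in\He$.

Several of our tools come from earlier work. Peter \cite{Pe} measured Julia sets of exponential maps with gauge functions built from a solution of Schr\"oder's equation, using that equation to count the generations of a nested construction. We use \eqref{abel} for the same purpose. Our Cantor sets refine Yoccoz's examples \cite{Yo94} of numbers in $\Br\setminus\He$, whose partial quotients satisfy $\exp(a_n^c)\le a_{n+1}\le\exp a_n$ with $0<c<1$. The lower bound for $\Sm$ combines the limiting argument of \cite{Av,ABC} with the mass transference idea of Beresnevich and Velani \cite{BV}; for an approach to the latter through coverings, see Eriksson-Bique \cite{EB}. The upper bound for $\Sm$ uses the majorant method of Siegel and Brjuno.

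\subsection{Outline of the paper}

Section 2 fixes notation and states the results we quote. Section 3 contains the lower bounds. In Section 4 we show that a non-Herman number either has very good rational approximations or has denominators which keep pace with the iterates of the exponential, and we derive the upper bounds. The main theorems and their consequences are proved in Section 5.

\section{Notations and preliminaries}

\subsection{Notations}

Intervals have positive length, and $|I|$ is the Lebesgue measure of $I$. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$, $D(z,r)$ for an open disk, and $\D:=D(0,1)$. Let $F:=A^{-1}$, so that $F(0)=0$ and $F(u+1)=e^{F(u)}$.

For irrational $\alpha$, let $\alpha_0$ be its fractional part, and let $a_{n+1}$ and $\alpha_{n+1}$ be the integer and fractional parts of $1/\alpha_n$. Put
\[
\ell_n:=\log\frac1{\alpha_n},\qquad Q_n:=\frac1{\alpha_0\cdots\alpha_{n-1}}=q_n+\alpha_nq_{n-1},\qquad T_n:=\sum_{j\ge n}\frac{\log q_{j+1}}{q_j}.
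\]
The \emph{Brjuno function} $B(\alpha):=\sum_{j\ge0}\ell_j/Q_j$ is finite exactly on $\Br$, and
\begin{equation}\label{Bn}
B(\alpha_n)=Q_n\sum_{j\ge n}\ell_j/Q_j\ge\ell_n .
\end{equation}

We use the following standard facts \cite{Kh}. We have $q_n\le Q_n\le2q_n$, $\ell_n+\ell_{n+1}\ge\log2$ and $q_{n+2}\ge2q_n$. In particular $\sum_{j\ge n}q_j^{-c}=O(q_n^{-c})$ for each $c>0$. Moreover,
\begin{equation}\label{cf}
\frac1{2q_nq_{n+1}}<\Big|\alpha-\frac{p_n}{q_n}\Big|<\frac1{q_nq_{n+1}},\qquad \|l\alpha\|\ge\frac1{2q_n}\quad(0<l<q_n).
\end{equation}
A reduced fraction with $|\alpha-p/q|<1/(2q^2)$ is a convergent of $\alpha$.

A \emph{cylinder of order $n$} is the set of irrationals with given integer part and given $a_1,\dots,a_n$. It is parametrized by $\alpha_n\in(0,1)$ through
\begin{equation}\label{cyl}
\alpha=\frac{p_n+\alpha_np_{n-1}}{q_n+\alpha_nq_{n-1}},\qquad \frac1{4q_n^2}\le\Big|\frac{d\alpha}{d\alpha_n}\Big|\le\frac1{q_n^2}.
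\end{equation}
Its closure is an interval of length between $1/(2q_n^2)$ and $1/q_n^2$, which contains the convergents of order at least $n$ of all its points.

\subsection{Basic results}

The function $A$ hardly distinguishes a number from its powers.

\begin{lemma}\label{power}
For every $K>0$, we have $|A(x^K)-A(x)|\le2^{-A(x)}$ for all large $x$.
\end{lemma}

\begin{proof}
Differentiating \eqref{abel} gives $A'\le1$, and then $A'(x)\le1/x$ for $x\ge1$. With $z:=\log\log x$, we get for large $x$
\[
|A(x^K)-A(x)|=|A(z+\log K)-A(z)|\le2|\log K|/z .
\]
Since $F(1)=1$ and $F(k+1)\ge eF(k)$, we have $F(u)\ge e^{u-2}$ for $u\ge1$. Hence $z=F(A(x)-2)\ge e^{A(x)-4}$, and the claim follows.
\end{proof}

For $\ell,y\ge0$, let
\[
R(\ell,y):=\begin{cases}e^y&\text{if }y\le\ell,\\ e^\ell(y-\ell+1)&\text{if }y\ge\ell.\end{cases}
\]
This function is nondecreasing in $\ell$, so that $y+1\le R(\ell,y)\le e^y$.

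\begin{theorem}[Yoccoz \cite{Yo02}, see also \cite{EFK}]\label{yoccoz}
A Brjuno number $\alpha$ fails to be a Herman number if and only if there is $m\ge0$ such that the sequence
\begin{equation}\label{y}
y_m:=0,\qquad y_{n+1}:=R(\ell_n,y_n)\quad(n\ge m)
\end{equation}
satisfies $y_n<B(\alpha_n)$ for all $n\ge m$.
\end{theorem}

For a positive nonincreasing function $\psi$ tending to $0$, let $W(\psi)$ be the set of $\alpha$ such that $|\alpha-p/q|<\psi(q)$ for infinitely many $(p,q)\in\mathbb Z\times\mathbb N$. If $\alpha$ is irrational, these fractions can be taken to be reduced.

\begin{theorem}[Khintchine, Jarn\'ik; see \cite{BDV,BV}]\label{KJ}
\leavevmode
\begin{enumerate}
\item If $\sum q\,\psi(q)=\infty$, then $W(\psi)$ has full Lebesgue measure.
\item Let $h$ be a gauge function such that $h(t)/t$ is nonincreasing and unbounded. If $\sum q\,h(\psi(q))=\infty$, then $\Hm^h(W(\psi)\cap J)=\infty$ for every interval $J$.
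\end{enumerate}
\end{theorem}

The next facts follow directly from the definition of $\Hm^h$.

\begin{lemma}\label{haus}
Let $g,h$ be gauge functions and $X\subset\R$.
\begin{enumerate}
\item If $\sum h(|I_i|)<\infty$ and every point of $X$ lies in infinitely many of the intervals $I_i$, then $\Hm^h(X)=0$.
\item If $X$ carries a nonzero Borel measure $\mu$ with $\mu(I)\le Cg(|I|)$ for all short intervals $I$, then $\Hm^g(X)>0$.
\item If $\Hm^g(X)>0$ and $g(t)/h(t)\to0$ as $t\to0$, then $\Hm^h$ is not $\sigma$-finite on $X$.
\end{enumerate}
\end{lemma}

For $\alpha\in\Br$, let $\phi_\alpha:D(0,r(\alpha))\to\Delta_\alpha$ be the conformal map with $\phi_\alpha(0)=0$ and $\phi_\alpha'(0)=1$. It satisfies $P_\alpha(\phi_\alpha(z))=\phi_\alpha(e^{2\pi i\alpha}z)$. Put $r(\alpha):=0$ for $\alpha\notin\Br$.

\begin{theorem}\label{radius}
\leavevmode
\begin{enumerate}
\item If $\alpha^{(j)}\to\alpha$ and $\liminf r(\alpha^{(j)})\ge\rho>0$, then $r(\alpha)\ge\rho$ and $\phi_{\alpha^{(j)}}\to\phi_\alpha$ locally uniformly in $D(0,\rho)$. In particular, $r$ is upper semicontinuous.
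\item The function $B+\log r$ is continuous on $\Br$.
\end{enumerate}
\end{theorem}

Part (a) follows from the compactness of normalized univalent maps, see \cite{Av}. Part (b) is a theorem of Buff and Ch\'eritat \cite{BC}.

\section{The estimates from below}

\subsection{Preparations}

We first construct integers which grow a little more slowly than by exponentiation at each step, and yet stay ahead of $F(k)$.

\begin{lemma}\label{tower}
Let $\eta_k\ge0$ with $\sum\eta_k<\infty$. There are $k_0$ and positive integers $N_k$ such that for all $k\ge k_0$,
\begin{gather}
k\le A(N_k)\le A(N_k^5)\le k+1,\label{N1}\\
A(N_{k+1}^5)-1+\eta_k\le A(N_k^{1/3}).\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tau_k:=\sum_{i\ge k}(\eta_i+i^{-2})$ and $N_k:=\lceil F(k+\tau_k)\rceil$. For large $k$ we have $F(k+\tau_k)\le N_k\le F(k+\tau_k)^2$, so Lemma \ref{power} gives
\[
k+\tau_k-2^{-k}\le A(N_k^{1/3})\le A(N_k^5)\le k+\tau_k+2^{-k}.
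\]
As $\tau_k\to0$, we obtain \eqref{N1}. The left side of \eqref{N2} is at most
\[
k+\tau_{k+1}+2^{-k-1}+\eta_k=k+\tau_k-k^{-2}+2^{-k-1},
\]
which is less than $k+\tau_k-2^{-k}$ for large $k$.
\end{proof}

Note that \eqref{N1} and \eqref{N2} imply
\begin{equation}\label{N3}
N_k^5\le F(k+1)\le N_{k+1}\qquad\text{and}\qquad\log(N_{k+1}^5)\le N_k^{1/3}.
\end{equation}

\begin{lemma}\label{cantor}
Let $(N_k)$ be as in Lemma \ref{tower}, let $Z$ be a cylinder of order $m$, and let $d\in\mathbb N$ be sufficiently large. The set
\[
X:=\{\alpha\in Z\mid N_{n+d}\le a_n<2N_{n+d}\text{ for all }n>m\}
\]
has the following properties.
\begin{enumerate}
\item $N_{n+d}\le q_n\le N_{n+d}^2$ for all $\alpha\in X$ and $n>m$.
\item $X\subset\Br\setminus\He$.
\item $X$ carries a probability measure $\mu$ such that $\mu(I)\le2/N_k$ whenever $k>m+d$ and $I$ is an interval with $|I|\le N_k^{-5}$.
\end{enumerate}
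\end{lemma}

\begin{proof}
We require that $m+d\ge k_0$ and $N_{m+d}\ge\max\{3,q_m\}$. Write $k=n+d$ throughout.

(a) Clearly $q_n\ge a_n\ge N_k$. By induction and \eqref{N3},
\[
q_n\le(a_n+1)q_{n-1}\le2N_kN_{k-1}^2\le N_k^2 .
\]

(b) By (a) and \eqref{N3}, we have $\log q_{n+1}\le q_n^{1/3}$ for $n>m$, so $\alpha\in\Br$. Define $y_n$ by \eqref{y}. Since $R(\ell,y)\le e^y$, we get for all $n\ge m$
\[
y_n\le F(n-m)\le F(k)\le\log N_{k+1}\le\log a_{n+1}<\ell_n\le B(\alpha_n).
\]
Hence $\alpha\notin\He$ by Theorem \ref{yoccoz}.

(c) Let $\mu$ be the distribution of $\alpha$ when the $a_n$, $n>m$, are chosen independently and uniformly in their ranges. A cylinder of order $n>m$ which meets $X$ has mass at most $1/N_k$. By (a), its length is at least $1/(2N_k^4)>N_k^{-5}$. So $I$ meets at most two of these cylinders.
\end{proof}

The next lemma is needed for smooth Siegel disks. It says that the Brjuno function can be raised by a prescribed amount without entering a given covering.

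\begin{lemma}\label{perturb}
Let $h$ be a gauge function such that $h(t)/t$ is nonincreasing and $\sum q\,h(e^{-q})=\infty$. Let $U_i$ be bounded open intervals with $\sum h(|U_i|)<\infty$, and let $K:=\R\setminus\bigcup U_i$. Then there is $K'\subset K\cap\Br$ with $|K\setminus K'|=0$ and the following property. For every $\alpha\in K'$ and every rational $\eps>0$, there are $\alpha^{(j)}\in K'$ with
\[
\alpha^{(j)}\to\alpha\qquad\text{and}\qquad B(\alpha^{(j)})\to B(\alpha)+\eps .
\]
\end{lemma}

\begin{proof}
The hypotheses force $h(t)/t\to\infty$ as $t\to0$. In particular $\sum|U_i|<\infty$. Put
\[
\psi_\eps(q):=\min\{h(e^{-\eps q}),1/(2q^2)\}.
\]
Then $\sum q\,\psi_\eps(q)=\infty$. Indeed, if $\psi_\eps(Q)=1/(2Q^2)$ for infinitely many $Q$, then the sum over $Q/2\le q\le Q$ is at least $1/8$ for these $Q$. Otherwise the series diverges together with
\[
\int_0^\infty xh(e^{-\eps x})\,dx=\eps^{-2}\int_0^\infty xh(e^{-x})\,dx.
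\]

Let $c_i$ be the center of $U_i$, and let $\nu$ be the finite measure obtained by placing the mass $h(|U_i|)$ at $c_i$ for each $i$. Let $K'$ consist of those $\alpha\in K\cap\Br$ which are not endpoints of any $U_i$ and satisfy
\begin{itemize}
\item[(i)] $\nu([\alpha-x,\alpha+x])=o(x)$ as $x\to0$,
\item[(ii)] $|U_i|\le|\alpha-c_i|$ for all but finitely many $i$,
\item[(iii)] $\alpha\in W(\psi_\eps)$ for all rational $\eps>0$.
\end{itemize}
These conditions hold almost everywhere, by the singularity of $\nu$, the Borel--Cantelli lemma and Theorem \ref{KJ}(a), respectively. Thus $|K\setminus K'|=0$.

Fix $\alpha\in K'$ and $\eps$. By (iii), there are infinitely many $n$ with $|\alpha-p_n/q_n|<h(t)$, where $t:=e^{-\eps q_n}$. We let $n\to\infty$ through these values. Put $a:=\lceil1/(tq_n^2)\rceil$. Let $I$ be the set of $\alpha'$ which lie in the same cylinder of order $n$ as $\alpha$ and satisfy $a\le a'_{n+1}<2a$; primes refer to $\alpha'$. For large $n$, \eqref{cyl} shows that $|I|\ge t/16$ and that $I$ lies within distance $t$ of $p_n/q_n$, hence within distance $2h(t)$ of $\alpha$.

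We claim that $|I\setminus K|=o(t)$. Every fixed $U_i$ has positive distance from $\alpha$. So for large $n$, each $U_i$ which meets $I$ satisfies the inequality in (ii). Then
\[
|\alpha-c_i|\le2h(t)+\tfrac12|U_i|\le2h(t)+\tfrac12|\alpha-c_i|,
\]
that is, $|\alpha-c_i|\le4h(t)$. By (i), the sum of $h(|U_i|)$ over these $i$ is $o(h(t))$. In particular they satisfy $|U_i|<t$, and therefore $|U_i|\le t\,h(|U_i|)/h(t)$. Summing proves the claim.

Choose $M$ such that $\{x\in(0,1)\mid B(x)>M\}$ has measure less than $1/8$. Applying \eqref{cyl} to the cylinders of order $n+1$ which make up $I$, we see that $B(\alpha'_{n+1})\le M$ on at least half of $I$. For large $n$ we can thus pick $\alpha'\in I\cap K'$ with $B(\alpha'_{n+1})\le M$. Then $\alpha'\to\alpha$, and
\[
B(\alpha')=\sum_{j<n}\frac{\ell'_j}{Q'_j}+\frac{\ell'_n}{Q'_n}+\frac{B(\alpha'_{n+1})}{Q'_{n+1}} .
\]
The last term tends to $0$. The middle one tends to $\eps$, because $\ell_n'=\eps q_n+O(\log q_n)$ and $Q_n'/q_n\to1$. In the first sum, the $j$th term tends to $\ell_j/Q_j$ and is bounded by $q_j^{-1}\log(2q_{j+1})$. As $\alpha\in\Br$, this sum tends to $B(\alpha)$ by dominated convergence.
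\end{proof}

\subsection{Gauge functions giving infinite measure}

\begin{theorem}\label{lowH}
Let $h$ be a gauge function with
\[
\sum_{k\ge1}\ \max_{[k,k+2]}\delta_h^+<\infty,
\]
and let $J$ be an interval. Then $J\cap(\Br\setminus\He)$ carries a probability measure $\mu$ with $\mu(I)\le2h(|I|)^3$ for all short intervals $I$. In particular, $\Hm^h$ is not $\sigma$-finite on this set.
\end{theorem}

\begin{proof}
Apply Lemma \ref{tower} with $\eta_k:=\max_{[k,k+2]}\delta_h^+$, and Lemma \ref{cantor} with a cylinder $Z\subset J$. Given a short interval $I$, choose $k$ with $N_{k+1}^{-5}<|I|\le N_k^{-5}$. By \eqref{N1}, the number $u:=A(N_{k+1}^5)$ lies in $[k+1,k+2]$. Hence \eqref{delta} and \eqref{N2} give
\[
A\big(1/h(|I|)\big)\le A\big(1/h(N_{k+1}^{-5})\big)=u-1+\delta_h(u)\le A(N_k^{1/3}).
\]
So $\mu(I)\le2/N_k\le2h(|I|)^3$. Now use Lemma \ref{haus}(b),(c) with $g=h^3$.
\end{proof}

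\begin{theorem}\label{lowS}
Let $h$ be a gauge function such that $h(t)/t$ is nonincreasing and $\sum q\,h(e^{-q})=\infty$. Then $\Hm^h(\Sm\cap J)=\infty$ for every interval $J$.
\end{theorem}

\begin{proof}
We may assume that $J$ is open. Suppose that $\Hm^h(\Sm\cap J)<\infty$. Since $t/h(t)\to0$, we can cover $\Sm\cap J$ by short open intervals $U_i$ with $\sum h(|U_i|)<\infty$ and $\sum|U_i|<|J|$. Let $K$ and $K'$ be as in Lemma \ref{perturb}. We reach a contradiction by finding a point of $\Sm\cap J\cap K$.

Pick $\beta_0\in K'\cap J$ and a compact neighborhood $J_0\subset J$ of $\beta_0$. Put $\rho:=r(\beta_0)/2$, and let $\overline D$ be the closure of $D(0,\rho)$. There is $\gamma>0$ with
\[
|\phi_{\beta_0}(z)-\phi_{\beta_0}(w)|\ge2\gamma|z-w|\qquad(z,w\in\overline D).
\]
We construct, for $k\ge1$, points $\beta_k\in K'$ and compact neighborhoods $J_k\subset J_{k-1}$ of $\beta_k$ such that
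\begin{itemize}
\item[(i)] $r(\beta_k)>\rho$, $\operatorname{diam}J_k\le1/k$, and $r<\rho+1/k$ on $J_k$,
\item[(ii)] the derivatives of $\phi_{\beta_k}-\phi_{\beta_{k-1}}$ of order $0,\dots,k$ are bounded by $2^{-k}\gamma$ on $\overline D$.
\end{itemize}

Given $\beta_{k-1}$, choose a rational $\eps>0$ such that $\rho':=e^{-\eps}r(\beta_{k-1})$ lies in $(\rho,\rho+1/k)$. By Lemma \ref{perturb} and Theorem \ref{radius}(b), there are $\alpha^{(j)}\in K'$ with $\alpha^{(j)}\to\beta_{k-1}$ and $r(\alpha^{(j)})\to\rho'$. By Theorem \ref{radius}(a), $\phi_{\alpha^{(j)}}\to\phi_{\beta_{k-1}}$ uniformly in a neighborhood of $\overline D$. So we can take $\beta_k:=\alpha^{(j)}$ with $j$ large, and $J_k$ exists by upper semicontinuity.

The $\beta_k$ converge to a point $\beta\in\bigcap J_k$, and $\beta\in K$ because $K$ is closed. By (i) and Theorem \ref{radius}(a), we have $r(\beta)=\rho$ and $\phi_\beta=\lim\phi_{\beta_k}$. By (ii), $\phi_\beta$ extends to a $C^\infty$ map on $\overline D$ with $|\phi_\beta(z)-\phi_\beta(w)|\ge\gamma|z-w|$. Hence $\partial\Delta_\beta=\phi_\beta(\partial\overline D)$ is a $C^\infty$ Jordan curve.
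\end{proof}

\section{The estimates from above}

\subsection{Preparations}

The first lemma is the main arithmetic step. It shows that a non-Herman number without very good rational approximations must resemble the numbers of Lemma \ref{cantor}.

\begin{lemma}\label{structure}
Let $0<\theta<1$, and let $\alpha\notin\He$ be irrational with $\log q_{n+1}\le q_n^\theta$ for all large $n$. Then there are indices $n_1<n_2<\cdots$ and constants $K,C$ such that
\[
q_{n_{j+1}}\le q_{n_j+1}^K\qquad\text{and}\qquad A(q_{n_j})\ge j-C\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
For large $n$ we have $\ell_n=\log(Q_{n+1}/Q_n)\le\log q_{n+1}\le q_n^\theta$. So \eqref{Bn} gives $B(\alpha_n)=O(q_n^\theta)$, and in particular $\alpha\in\Br$. By Theorem \ref{yoccoz}, there are $m$ and $C_1$ such that the sequence \eqref{y} satisfies
\begin{equation}\label{ybound}
y_n\le C_1q_n^\theta\qquad(n\ge m).
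\end{equation}

We have $y_{n+1}\ge y_n+1$. Moreover, one of $\ell_n,\ell_{n+1}$ exceeds $1/3$, and $R(1/3,y)\ge e^{1/3}y$ for $y\ge1$. Hence $y_{n+2}\ge e^{1/3}y_n$ for $n>m$. We can therefore fix $n_0>m$ such that $y_{n_0}\ge4$ and
\[
\prod_{n\ge n_0}\big(1-y_n^{-1/2}\big)\ge\tfrac12 .
\]

Call $n\ge n_0$ a \emph{jump} if $\ell_n\ge\sqrt{y_n}$. If $n\ge n_0$ is not a jump, then $y_{n+1}=e^{\ell_n}(y_n-\ell_n+1)$, and so
\[
\frac{y_{n+1}}{Q_{n+1}}\ge\big(1-y_n^{-1/2}\big)\frac{y_n}{Q_n}.
\]
Suppose that $n_0\le n\le n'$ and that $[n,n')$ contains no jump. With \eqref{ybound} we obtain
\[
C_1q_{n'}^{\theta-1}\ge\frac{y_{n'}}{Q_{n'}}\ge\frac{y_n}{2Q_n}\ge\frac1{q_n}.
\]
Thus $q_{n'}\le q_n^K$ for a constant $K$. It follows that there are infinitely many jumps. Enumerate them as $n_1<n_2<\cdots$. Taking $n=n_j+1$ and $n'=n_{j+1}$ gives the first assertion.

Put $z_j:=\sqrt{y_{n_j}}$ and $v_j:=A(z_j)$, so that $v_j\to\infty$. Since $R$ is nondecreasing in $\ell$,
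\[
z_{j+1}^2\ge y_{n_j+1}\ge R(z_j,z_j^2)\ge e^{z_j}.
\]
By \eqref{abel} and Lemma \ref{power}, we get $v_{j+1}+2^{-v_{j+1}}\ge v_j+1$ for large $j$. This first gives $v_{j+1}\ge v_j+1/2$ for large $j$, hence $\sum2^{-v_j}<\infty$, and then $v_j\ge j-O(1)$. By \eqref{ybound}, we have $z_j\le q_{n_j}$ for large $j$, and the second assertion follows.
\end{proof}

To treat smooth Siegel disks, we need a form of the estimate of Siegel and Brjuno \cite{Si,Br} in which only the tail $T_n$ occurs.

\begin{lemma}\label{majorant}
Let $\alpha\in\Br$, $\lambda:=e^{2\pi i\alpha}$ and $q_n\ge3$. Let $g$ be holomorphic in $\D$ with $g(0)=0$, $g'(0)=\lambda$ and $|g(z)-\lambda z|\le q_n^{-3}$. Put $\rho_n:=(1-2/q_n)e^{-2T_n}$. Then there is a holomorphic map $\psi:D(0,\rho_n)\to\D$ with $\psi(0)=0$, $\psi'(0)=1$ and $g(\psi(z))=\psi(\lambda z)$.
\end{lemma}

\begin{proof}
Write $g(z)=\lambda z+\sum_{m\ge2}g_mz^m$, so that $|g_m|\le q_n^{-3}$. The formal solution $\psi=\sum c_kz^k$ is given by $c_1=1$ and
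\[
(\lambda^k-\lambda)c_k=\sum_{m\ge2}g_m\sum_{k_1+\dots+k_m=k}c_{k_1}\cdots c_{k_m}.
\]
Hence $c_k$ is a sum over the planar rooted trees with $k$ leaves in which every inner vertex $v$ has $m(v)\ge2$ children. A tree contributes $\prod_vg_{m(v)}/(\lambda^{k(v)}-\lambda)$, where $k(v)\ge2$ is the number of leaves below $v$. We have
\[
|\lambda^{k(v)}-\lambda|\ge d(v):=4\|(k(v)-1)\alpha\|.
\]

For $j\ge n$, call $v$ \emph{$j$-small} if $d(v)<1/q_j$. We claim that a tree has at most $2k/q_j$ such vertices. By \eqref{cf}, a $j$-small vertex has $k(v)>q_j$. If $w$ is another $j$-small vertex below $v$, then $\|(k(v)-k(w))\alpha\|<1/(2q_j)$, and so $k(v)-k(w)\ge q_j$. The $j$-small vertices form a forest under the ancestor relation. Assign each leaf to the nearest $j$-small vertex above it, if there is one. A vertex with at most one child in this forest receives at least $q_j$ leaves, so there are at most $k/q_j$ of these. The vertices with two or more children are no more numerous than those with none. This proves the claim.

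If $v$ is not $n$-small, then $1/d(v)\le q_n$. Otherwise $1/d(v)\le q_{j+1}$, where $j$ is the largest index for which $v$ is $j$-small. So a tree with $i$ inner vertices contributes at most
\[
q_n^{-2i}\prod_{j\ge n}q_{j+1}^{2k/q_j}=q_n^{-2i}e^{2kT_n}
\]
in modulus. Therefore $|c_k|\le\sigma_ke^{2kT_n}$, where $\sigma(x)=\sum_{k\ge1}\sigma_kx^k$ is the formal solution of
\[
\sigma=x+q_n^{-2}\frac{\sigma^2}{1-\sigma}.
\]
For $x=1-2/q_n$, the right side maps $[0,1-1/q_n]$ into itself. Induction on the height of the trees gives $\sigma(x)\le1-1/q_n$. Hence $\sum|c_k|\rho_n^k<1$.
\end{proof}

\begin{lemma}\label{smooth}
If $\alpha\in\Sm$, then $T_n\ge q_n^{-1/4}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\lambda:=e^{2\pi i\alpha}$ and $f(z):=\phi_\alpha(r(\alpha)z)=\sum b_kz^k$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, $f$ extends to a $C^\infty$ embedding of $\overline\D$. So $b_k=O(k^{-s})$ for every $s$, and $|f(z)-f(w)|\ge3c|z-w|$ on $\overline\D$ for some $c>0$.

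Let $f_N(z):=\sum_{k\le N}b_kz^k$. By dominated convergence, $f_N(e^{2/N}z)\to f(z)$ in $C^1(\overline\D)$. Hence, for large $N$,
\begin{equation}\label{bilip}
|f_N(z)-f_N(w)|\ge c|z-w|\qquad(|z|,|w|\le e^{2/N}).
\end{equation}
The polynomial $G_N(z):=P_\alpha(f_N(z))-f_N(\lambda z)$ has degree at most $2N$. Since $P_\alpha(f(z))=f(\lambda z)$, it is $O(N^{-16})$ on $\overline\D$. The maximum principle, applied to $z^{-2N}G_N(z)$ outside $\D$, shows that the same holds for $|z|\le e^{1/N}$.

For such $z$, \eqref{bilip} shows that $f_N(D(\lambda z,1/N))$ contains $D(f_N(\lambda z),c/N)$, and hence contains $P_\alpha(f_N(z))$ if $N$ is large. Let $f_N^{-1}$ be the inverse of the restriction of $f_N$ to $D(0,e^{2/N})$. Then
\[
g(z):=e^{-1/N}f_N^{-1}\big(P_\alpha(f_N(e^{1/N}z))\big)
\]
is holomorphic in $\D$. It satisfies $g(0)=0$, $g'(0)=\lambda$ and, by \eqref{bilip}, $|g(z)-\lambda z|=O(N^{-16})$.

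Now take $N:=\lceil q_n^{1/5}\rceil$ with $n$ large. Then Lemma \ref{majorant} applies to $g$. The map $\chi(z):=f_N(e^{1/N}\psi(z))$ satisfies $P_\alpha(\chi(z))=\chi(\lambda z)$ in $D(0,\rho_n)$. Its image is a bounded invariant domain containing $0$, and so it lies in $\Delta_\alpha$. Thus $f^{-1}\circ\chi$ maps $D(0,\rho_n)$ into $\D$, fixes $0$ and has derivative $e^{1/N}$ there. By the Schwarz lemma, $\rho_ne^{1/N}\le1$. This means that
\[
2T_n\ge1/N+\log(1-2/q_n),
\]
and the right side exceeds $2q_n^{-1/4}$ for large $n$.
\end{proof}

\subsection{Gauge functions giving zero measure}

The sets considered here are invariant under integer translations, and countable sets are null. So it suffices to cover their irrational points in $(0,1)$.

\begin{theorem}\label{upH}
Let $h$ be a gauge function with $h(t)=O((\log\frac1t)^{-s})$ for some $s>2$ and
\[
\sum_{k\ge1}\ \min_{[k,k+2]}\delta_h^+=\infty.
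\]
Then $\Hm^h(\R\setminus\He)=0$.
\end{theorem}

\begin{proof}
Fix $\kappa\in(2,s)$. Let $Y$ be the set of irrational $\alpha\in(0,1)$ such that $h(1/q_{n+1})\le q_n^{-\kappa}$ for infinitely many $n$. For large $q$, let $t_q$ be the largest number with $h(t_q)=q^{-\kappa}$. By \eqref{cf}, every point of $Y$ lies in infinitely many of the intervals with center $p/q$ and length $t_q$, where $0\le p\le q$. Since $\sum(q+1)q^{-\kappa}<\infty$, Lemma \ref{haus}(a) gives $\Hm^h(Y)=0$.

Let $\alpha\in(0,1)\setminus Y$ be irrational, and suppose that $\alpha\notin\He$. For large $n$,
\begin{equation}\label{notY}
1/h(1/q_{n+1})\le q_n^\kappa .
\end{equation}
Hence $\log q_{n+1}=O(q_n^{\kappa/s})$, and Lemma \ref{structure} applies with any $\theta\in(\kappa/s,1)$. Put $x_j:=A(q_{n_j+1})$, so that $x_j\ge j-C$. By \eqref{delta}, \eqref{notY} and Lemma \ref{power}, we have for large $j$
\begin{equation}\label{loss}
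x_{j+1}-1+\delta_h(x_{j+1})\le A\big(q_{n_{j+1}}^\kappa\big)\le A\big(q_{n_j+1}^{\kappa K}\big)\le x_j+2^{-x_j}.
\end{equation}
Summing over $j_0\le j<l$, with $j_0$ fixed and large, we find
\[
\sum_{j=j_0+1}^{l}\delta_h(x_j)\le x_{j_0}+(l-x_l)+\sum_{j\ge j_0}2^{-x_j}.
\]
The right side is bounded in $l$. As $h(t)\le1/\log\frac1t$ for small $t$, we have $\delta_h(u)\ge0$ for large $u$. So $\sum_j\delta_h^+(x_j)<\infty$.

By \eqref{loss}, we also have $x_{j+1}\le x_j+2$ for large $j$. Hence every interval $[k,k+2]$ with large $k$ contains some $x_j$, while each $x_j$ lies in at most three such intervals. This contradicts the divergence hypothesis.
\end{proof}

In the next proof we cover a point by means of two consecutive good approximations. The first confines it to a set of very small Lebesgue measure, and this allows the second to be weaker than in Jarn\'ik's theorem.

\begin{theorem}\label{upB}
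Let $E$ be the set of irrational $\alpha$ with $q_n^{-1/4}\le T_n\le\infty$ for all large $n$. If $h$ is a gauge function with $\sum q\,h(e^{-q})<\infty$, then $\Hm^h(E)=0$.
\end{theorem}

\begin{proof}
Let $\alpha\in E\cap(0,1)$. Call an index $n$ \emph{good} if $\log q_{n+1}\ge\sqrt{q_n}$. The other indices contribute only $O(q_n^{-1/2})$ to $T_n$. So there are infinitely many good indices, which we enumerate as $m_1<m_2<\cdots$. Put $L_i:=q_{m_i+1}$. We claim that
\begin{equation}\label{pair}
\log q_{m_{i+1}+1}\ge q_{m_{i+1}}L_i^{-1/3}\qquad\text{for infinitely many }i.
\end{equation}
Otherwise we would have, for large $i$,
\[
L_i^{-1/4}\le T_{m_i+1}\le O(L_i^{-1/2})+\sum_{l\ge i}L_l^{-1/3}=O(L_i^{-1/3}),
\]
which is impossible.

For an integer $L\ge2$, let $\mathcal C_L$ be the family of cylinders in $(0,1)$, of any order $n+1$, with $q_{n+1}=L$ and $q_n\le(\log L)^2$. We have $q_n/q_{n+1}=[0;a_{n+1},\dots,a_1]$, and a rational number has only two continued fraction expansions. So $\mathcal C_L$ has at most $2(\log L)^2$ members, each of length at most $L^{-2}$.

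Let $\mathcal V_L$ be the family of intervals with center $p/q$ and length $\exp(-qL^{-1/3})$, where $p/q$ is reduced, $q\ge L$, and $p/q$ lies in the closure of a member of $\mathcal C_L$. The cylinder of order $m_i+1$ containing $\alpha$ belongs to $\mathcal C_{L_i}$. If $i$ is as in \eqref{pair}, then \eqref{cf}, applied to the convergent of order $m_{i+1}$, shows that $\alpha$ lies in a member of $\mathcal V_{L_i}$.

It remains to estimate these families. Put $w(x):=h(e^{-x})$. This function is nonincreasing, and $M:=\int_0^\infty xw(x)\,dx<\infty$. Since $\int_{x/2}^x\xi w(\xi)\,d\xi\ge\frac38x^2w(x)$, we have
\[
\sum_{l\ge0}(2^lx)^2w(2^lx)\le3M\qquad\text{for every }x>0 .
\]
Distinct fractions with denominators less than $2Q$ are more than $1/(4Q^2)$ apart. So for $Q\ge L$, a closed interval of length $L^{-2}$ contains at most $5Q^2/L^2$ of them. Splitting the denominators into the ranges $Q\le q<2Q$ with $Q=2^lL$, we obtain
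\[
\sum_{V\in\mathcal V_L}h(|V|)\le\frac{10(\log L)^2}{L^2}\sum_{l\ge0}(2^lL)^2w(2^lL^{2/3})\le30M\,\frac{(\log L)^2}{L^{4/3}}.
\]
This is summable over $L$, and Lemma \ref{haus}(a) finishes the proof.
\end{proof}

\section{The main theorems and their consequences}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\delta_h^+$ is eventually monotone, the series in Theorems \ref{lowH} and \ref{upH} converge or diverge together with $\int_1^\infty\delta_h^+(u)\,du$. So (a) follows from Theorem \ref{lowH}.

Part (b) follows from Theorem \ref{upH} once we know that $h(t)(\log\frac1t)^3$ is bounded near $0$. If it is not, then it tends to infinity by monotonicity. With $x=\log\frac1t$ and $u=A(1/t)=A(x)+1$, Lemma \ref{power} then gives
\[
\delta_h(u)\le A(x^3)-A(x)\le2^{1-u}
\]
for large $u$. This contradicts the divergence of the integral.
\end{proof}

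\begin{proof}[Proof of Theorem \ref{main2}]
For $X=\Sm$, part (a) is Theorem \ref{lowS}. For $X=\R\setminus\Br$, let $\psi(q):=e^{-q}$. By \eqref{cf}, every irrational $\alpha\in W(\psi)$ satisfies $\log q_{n+1}\ge q_n-\log(2q_n)$ infinitely often. So $W(\psi)\subset X$. The divergence of the series implies that $h(t)/t$ is unbounded, and Theorem \ref{KJ}(b) applies.

For (b), note that the set $E$ of Theorem \ref{upB} contains $\Sm$ by Lemma \ref{smooth}. It also contains every irrational number outside $\Br$, since for these $T_n=\infty$.
\end{proof}

\subsection{Consequences}

We begin with explicit gauge functions. For $\theta>0$ and large $x$, put $\log_\theta x:=F(A(x)-\theta)$ and $\exp_\theta x:=F(A(x)+\theta)$. For integer $\theta$, these are the usual iterates.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item If $h(t)=1/\exp_k(s\log_{k+1}\frac1t)$ with $k\in\mathbb N$ and $s>0$, then $\Hm^h(\Br\setminus\He)=\infty$.
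\item If $h(t)=1/\log_\theta\frac1t$ with $0<\theta<1$, then $\Hm^h(\R\setminus\He)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), put $z:=\log_{k+1}\frac1t$. For large $u$, we have
\[
\delta_h(u)=A(sz)-A(z)\le A(z^2)-A(z)\le2^{k+1-u},
\]
so Theorem \ref{lowH} applies. In (b), we have $\delta_h(u)=1-\theta$ for large $u$, and $h(t)\le(\log\frac1t)^{-3}$ for small $t$ by Lemma \ref{power}. So Theorem \ref{upH} applies.
\end{proof}

The same integral test decides whether the capacity is positive.

\begin{corollary}
Let $h$ be as in Theorem \ref{main1}. Then $\R\setminus\He$ carries a probability measure $\mu$ with
\[
\iint\frac{d\mu(x)\,d\mu(y)}{h(|x-y|)}<\infty
\]
if and only if $\int_1^\infty\delta_h^+(u)\,du<\infty$.
\end{corollary}

\begin{proof}
If the integral converges, take $\mu$ from Theorem \ref{lowH}. Then $\mu\{y\mid h(|x-y|)\le2^{-k}\}\le4\cdot8^{-k}$ for all $x$ and all large $k$. So the potential $\int d\mu(y)/h(|x-y|)$ is bounded.

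Conversely, let $\mu$ have finite energy. Its potential is at most some $M$ on a set $Y$ of positive measure. Then $\mu(I\cap Y)\le Mh(|I|)$ for every interval $I$. By Lemma \ref{haus}(b), $\Hm^h(\R\setminus\He)>0$, and the integral converges by Theorem \ref{main1}(b).
\end{proof}

Let $\mathsf N$ be the set of $\alpha\in\Br$ for which $\partial\Delta_\alpha$ does not contain the critical point of $P_\alpha$. Herman \cite{He85} proved that $\mathsf N\cap\He=\emptyset$. Shishikura and Yang \cite{SY} and Cheraghi \cite{Ch} proved that there is a constant $N$ such that $\mathsf N$ contains every $\alpha\in\Br\setminus\He$ with $a_n\ge N$ for all $n\ge1$.

\begin{corollary}
Let $h$ be as in Theorem \ref{main1}. Then $\Hm^h(\mathsf N)=0$ if $\int_1^\infty\delta_h^+(u)\,du=\infty$. Otherwise $\Hm^h$ is not $\sigma$-finite on $\mathsf N$.
\end{corollary}

\begin{proof}
The first statement follows from Herman's theorem and Theorem \ref{main1}(b). For the second, take $m=0$ and $d$ large in Lemma \ref{cantor}. Then the set $X$ used in the proof of Theorem \ref{lowH} is contained in $\mathsf N$.
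\end{proof}

For instance, for $h(t)=(\log\frac1t)^{-3}$, the non-linearizable $P_\alpha$ and those with a smooth Siegel disk correspond to a null set of rotation numbers, whereas $\mathsf N$ is not even $\sigma$-finite.

Finally, we return to Yoccoz's sufficient condition $\log q_{n+1}=O((\log q_n)^c)$. It implies $A(q_{n+1})\le A(q_n)+o(1)$. In fact, almost a full exponentiation is allowed at each step.

\begin{theorem}
Let $\eps:[1,\infty)\to(0,\infty)$ be nonincreasing, with $\eps(u)\ge u^{-2}$ for large $u$. The condition
\begin{equation}\label{growth}
A(q_{n+1})\le A(q_n)+1-\eps(A(q_n))\qquad\text{for all large }n
\end{equation}
implies $\alpha\in\He$ if and only if $\int_1^\infty\eps(u)\,du=\infty$.
\end{theorem}

\begin{proof}
Suppose that some irrational $\alpha\notin\He$ satisfies \eqref{growth}. By Lemma \ref{power}, we have for large $n$
\[
A(\log q_{n+1})\le A(q_n)-A(q_n)^{-2}\le A(\sqrt{q_n}).
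\]
So Lemma \ref{structure} applies with $\theta=1/2$. The numbers $u_j:=A(q_{n_j})\ge j-C$ satisfy
\[
u_{j+1}\le A(q_{n_j+1})+2^{-u_j}\le u_j+1-\eps(u_j)+2^{-u_j}
\]
for large $j$. Summing gives $\sum\eps(u_j)<\infty$ and $u_j\le j+O(1)$. Since $\eps$ is nonincreasing, its integral converges.

Conversely, suppose that the integral converges. Apply Lemmas \ref{tower} and \ref{cantor} with $\eta_k:=\eps(k)$, and let $\alpha\in X\subset\Br\setminus\He$. For $n>m$ and $k=n+d$, we have $A(q_n)\ge A(N_k)\ge k$. By \eqref{N2},
\[
A(q_{n+1})\le A(N_{k+1}^5)\le A(N_k)+1-\eps(k)\le A(q_n)+1-\eps(A(q_n)).
\]
So $\alpha$ satisfies \eqref{growth} and is not a Herman number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} N. Akramov and A. Ashirov, On the capacity dimensions of the Brjuno and Perez-Marco sets, \emph{J. Anal.} 34 (2026), 1071--1082.

\bibitem{Av} A. Avila, Smooth Siegel disks via semicontinuity: a remark on a proof of Buff and Cheritat, arXiv:math/0305272.

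\bibitem{ABC} A. Avila, X. Buff and A. Ch\'eritat, Siegel disks with smooth boundaries, \emph{Acta Math.} 193 (2004), 1--30.

\bibitem{BR} S. Bazarbaev and K. Rakhimov, Exact logarithmic Hausdorff and capacity exponents of the non-Brjuno set, arXiv:2608.29779.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, Measure theoretic laws for lim sup sets, \emph{Mem. Amer. Math. Soc.} 179 (2006), no. 846.

\bibitem{BV} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem{Br} A. D. Brjuno, Analytical form of differential equations, \emph{Trans. Moscow Math. Soc.} 25 (1971), 131--288; 26 (1972), 199--239.

\bibitem{BC} X. Buff and A. Ch\'eritat, The Brjuno function continuously estimates the size of quadratic Siegel disks, \emph{Ann. of Math.} 164 (2006), 265--312.

\bibitem{Ch} D. Cheraghi, Topology of irrationally indifferent attractors, arXiv:1706.02678.

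\bibitem{CO} C. W. Clenshaw and F. W. J. Olver, Beyond floating point, \emph{J. Assoc. Comput. Mach.} 31 (1984), 319--328.

\bibitem{EFK} H. Eliasson, B. Fayad and R. Krikorian, Jean-Christophe Yoccoz and the theory of circle diffeomorphisms, arXiv:1810.07107.

\bibitem{EB} S. Eriksson-Bique, A new Hausdorff content bound for limsup sets, arXiv:2201.13412.

\bibitem{He79} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.

\bibitem{He85} M. R. Herman, Are there critical points on the boundaries of singular domains?, \emph{Comm. Math. Phys.} 99 (1985), 593--612.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{Pe} J. Peter, Hausdorff measure of Julia sets in the exponential family, \emph{J. London Math. Soc.} 82 (2010), 229--255.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

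\bibitem{SR} A. Sadullaev and K. Rakhimov, Capacity dimension of the Brjuno set, \emph{Indiana Univ. Math. J.} 64 (2015), 1829--1834.

\bibitem{SY} M. Shishikura and F. Yang, The high type quadratic Siegel disks are Jordan domains, arXiv:1608.04106.

\bibitem{Si} C. L. Siegel, Iteration of analytic functions, \emph{Ann. of Math.} 43 (1942), 607--612.

\bibitem{Yo94} J.-C. Yoccoz, Recent developments in dynamics, in \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995, 246--265.

\bibitem{Yo95} J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques, \emph{Ast\'erisque} 231 (1995), 3--88.

\bibitem{Yo02} J.-C. Yoccoz, Analytic linearization of circle diffeomorphisms, in \emph{Dynamical Systems and Small Divisors}, Lecture Notes in Math. 1784, Springer, 2002, 125--173.

\end{thebibliography}

\end{document}
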